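\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathcal H}}

\title[Critical NLS on product spaces]{Small data scattering at critical regularity for the nonlinear Schr\"odinger equation on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small solutions of the nonlinear Schr\"odinger equation on $\R^n\times M$, where $M$ is any closed manifold. For the cubic equation with $n\ge2$ we characterize, within a large class of anisotropic Sobolev spaces, those in which small data scatter and the flow is smooth. For the nonlinearity $|u|^au$ with $a\ge4/n$ we prove small data scattering in the scaling critical Sobolev space, under the usual smoothness restriction. When $M$ is a torus, the endpoint $a=4/n$ confirms a conjecture of Luo.
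\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$, small solutions of the nonlinear Schr\"odinger equation (NLS) scatter at the regularity given by scaling, once the power is at least mass critical \cite{CW}. On a compact manifold scattering is not expected. Even locally in time, the Strichartz estimates available for a general metric lose derivatives \cite{BGT}, and the critical theory has been developed in special geometries such as tori and spheres.

We show here that on the product of the two, the critical regularity can be reached with no assumption on the compact factor. Let $M$ be a smooth connected compact Riemannian manifold without boundary, of dimension $k\geq1$, and let $\Delta=\Delta_x+\Delta_y$. We consider
\begin{equation}\label{nls}
i\partial_tu+\Delta u=\pm|u|^au,\qquad u(0)=f,\qquad (t,x,y)\in\R\times\R^n\times M .
\end{equation}

We begin with the cubic case $a=2$, $n\ge2$. Set $\sigma=\frac{n-2}2$, and let $\HH^{\theta,\rho}$ be the space with norm $\|(1-\Delta_x)^{\theta/2}(1-\Delta_y)^{\rho/2}f\|_{L^2}$. For even $n$ and $\epsilon>0$, Tzvetkov and Visciglia \cite[Theorem 1.1]{TV} proved that small data in $\HH^{\sigma,k/2+\epsilon}$ scatter. They treat $u$ as a function on $\R\times\R^n$ with values in the algebra $H^{k/2+\epsilon}(M)$, and use no dispersion in $y$.

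To state the sharp form of their theorem, let $K,N,L$ always range over $\{1,2,4,\dots\}$, and put
$$\Pi_{K,N}={\bf 1}_{[K,2K)}\big(\sqrt{1-\Delta_x}\big)\,{\bf 1}_{[N,2N)}\big(\sqrt{1-\Delta_y}\big).$$
A positive function $m(K,N)$ is called a \emph{moderate weight} if, for some $0\le\gamma<\frac12$ and $C_0\ge1$,
\begin{equation}\label{mod}
\frac{L^{-\gamma}}{C_0}\le\frac{m(LK,N)}{m(K,N)}\le C_0L^{\gamma},\qquad
\frac{L^{-\gamma}}{C_0}\le\frac{m(K,LN)}{m(K,N)}\le C_0L^{C_0}.
\end{equation}
It defines a space $\HH_m$ by
$$\|f\|_{\HH_m}^2=\sum_{K,N}w(K,N)^2\|\Pi_{K,N}f\|_{L^2}^2,\qquad w(K,N)=K^\sigma N^{k/2}m(K,N).$$
For a function $u$ of time with values in $L^2$, let
$$\|u\|_V=\|u(0)\|_{L^2}+\sup_{t_0<\dots<t_J}\Big(\sum_j\|e^{-it_{j+1}\Delta}u(t_{j+1})-e^{-it_j\Delta}u(t_j)\|_{L^2}^2\Big)^{1/2}.$$
We denote by $X_m$ the Banach space of $u\in C(\R;\HH_m)$ for which
$$\|u\|_{X_m}^2=\sum_{K,N}w(K,N)^2\|\Pi_{K,N}u\|_V^2<\infty.$$

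\begin{thm}\label{cubic}
Let $n\ge2$, $a=2$, and let $m$ be a moderate weight. Consider the condition
\begin{equation}\label{cond}
\sup_K\sum_{N\le K}m(K,N)^{-2}<\infty .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{cond} holds, there is $\varepsilon_0>0$ such that for $\|f\|_{\HH_m}<\varepsilon_0$ the problem \eqref{nls} has a unique global solution $u\in X_m$. It depends real analytically on $f$, and there are $f^\pm\in\HH_m$ with
$$\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}f^\pm\|_{\HH_m}=0.$$
\item[(ii)] If \eqref{cond} fails and $T>0$, there is no $C^3$ map from a neighbourhood of $0$ in $\HH_m$ to $\HH_m$ that sends $f$ to $u(T)$ whenever $u\in C([0,T];H^\infty)$ solves \eqref{nls}.
\end{itemize}
\end{thm}

Evaluating \eqref{cond} for $m=K^{\theta-\sigma}N^{\rho-k/2}$ gives the following.

\begin{cor}\label{cor}
Let $|\theta-\sigma|<\frac12$ and $\rho>\frac{k-1}2$. Conclusion {\rm(i)} holds in $\HH^{\theta,\rho}$ if
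$$\theta\ge\sigma,\qquad\theta+\rho\ge\sigma+\tfrac k2,\qquad(\theta,\rho)\ne(\sigma,\tfrac k2),$$
and conclusion {\rm(ii)} holds otherwise.
\end{cor}

\begin{remark}
The choice $m=N^\epsilon$ gives the space of \cite[Theorem 1.1]{TV}, now for both parities of $n$. By Corollary~\ref{cor}, one cannot take $\epsilon=0$ and keep a smooth flow. One can replace $N^\epsilon$ by $(\log2N)^\beta$, exactly when $\beta>\frac12$. One can also go below the algebra threshold $\rho=k/2$ along the critical line $\theta+\rho=\sigma+k/2$. The weight $m=\min(N,K/N)^\epsilon$ with $0<\epsilon<\frac12$ gives scattering in
$$\HH^{\sigma,k/2+\epsilon}+\HH^{\sigma+\epsilon,k/2-\epsilon},$$
which contains both the space of \cite{TV} and the critical space $H^{(n+k-2)/2}(\R^n\times M)$. For odd $n$, \cite[Theorem 1.2]{TV} uses spaces that single out one Euclidean coordinate; these are not of the form $\HH_m$.
\end{remark}

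We now pass to general powers and isotropic spaces.

\begin{thm}\label{power}
Let $n\ge1$, $a\ge4/n$, and
$$s=\frac{n+k}2-\frac2a,\qquad p=\frac{a(n+2)}2,\qquad r=\frac{2(n+2)}n.$$
Assume that $s<1+a$ or that $a$ is an even integer. There is $\varepsilon_0>0$ such that for $\|f\|_{H^s(\R^n\times M)}<\varepsilon_0$ the problem \eqref{nls} has a unique global solution
$$u\in C(\R;H^s)\cap L^r_{t,x}L^2_y\cap L^p_{t,x}L^\infty_y .$$
The map $f\mapsto u$ is continuous from $H^s$ to $L^\infty_tH^s$, and there are $f^\pm\in H^s$ such that $\|u(t)-e^{it\Delta}f^\pm\|_{H^s}\to0$ as $t\to\pm\infty$.
\end{thm}

Let us compare this with earlier results. For general $M$, Tarulli \cite{Ta} extended \cite{TV} to powers $\frac4n\le a<\frac4{n-1}$, still with more than $k/2$ derivatives in $y$. The scattering results at critical regularity that we know of concern tori. They include the quintic equation on $\R\times\T^2$ (Hani and Pausader \cite{HP}), the cubic equation on $\R^2\times\T^2$ (Zhao \cite{Z}, after the well-posedness theory of \cite{HTT}), and the quintic and cubic equations on $\R\times\T$ and $\R^2\times\T$ respectively (Barron \cite{Ba}). The papers \cite{HP,Z} also address large data, which we do not.

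The closest result is due to Luo \cite[Theorem 1.1]{L}. Building on Kwak and Kwon \cite{KK}, he proved small data scattering in $H^s(\R^n\times\T^k)$ for $a>4/n$ and $s<1+a$. He conjectured that the same holds for $a=4/n$ \cite[Remark 1.2]{L}. Theorem~\ref{power} proves this conjecture and replaces $\T^k$ by any closed manifold. For instance, it gives small data $H^1$ scattering for the energy critical equation on $\R^n\times M$, for every $n\ge1$ and every closed surface $M$. The bound $a\ge4/n$ cannot be lowered: for $a<4/n$ the focusing equation has arbitrarily small standing waves independent of $y$.

Both theorems come from combining the global estimates of \cite{TV} with the dispersion on $M$ over times of order $1/N$, due to Burq, G\'erard and Tzvetkov \cite{BGT}. A wave of frequency $N$ may refocus on $M$, but only during a proportion of the time bounded by a negative power of $N$. This is enough to sum over frequencies.

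Section~\ref{sec2} turns this observation into a linear and a bilinear estimate. Theorem~\ref{cubic} is deduced from the bilinear estimate in Section~\ref{sec3}, and Theorem~\ref{power} from the linear one in Section~\ref{sec4}.

\section{Two Strichartz type inequalities}\label{sec2}

We use two known results. The first is \cite[Proposition 2.1]{TV}. If $\frac2{p_j}+\frac n{q_j}=\frac n2$ and $2<p_j\le\infty$, $2\le q_j\le\infty$, then the solution of $i\partial_tu+\Delta u=G$, $u(0)=f$, satisfies
\begin{equation}\label{tv}
\|u\|_{L^{p_1}_tL^{q_1}_xL^2_y}\lesssim\|f\|_{L^2}+\|G\|_{L^{p_2'}_tL^{q_2'}_xL^2_y}.
\end{equation}

The second is contained in \cite[Proposition 2.1 and Lemma 2.5]{BGT}. Let $\chi\in C_0^\infty(\R)$, and let $D$ be a differential operator on $M$ with smooth coefficients, of order at most $d$. Then the Bernstein inequalities
\begin{equation}\label{bern}
\|D\chi(-N^{-2}\Delta_y)\|_{L^{q_1}(M)\to L^{q_2}(M)}\lesssim N^{d+k/q_1-k/q_2},\qquad1\le q_1\le q_2\le\infty,
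\end{equation}
hold. Moreover, for some $\alpha>0$, the kernel $E_N(t,y,y')$ of $e^{it\Delta_y}\chi(-N^{-2}\Delta_y)$ satisfies
\begin{equation}\label{disp}
|E_N(t,y,y')|\lesssim N^k(1+N^2|t|)^{-k/2},\qquad|t|\le\alpha/N.
\end{equation}
For all $t$ we have $|E_N|\lesssim N^k$, by \eqref{bern}.

Let $2\le q<\infty$ with $kq>4$, and let $h\in L^2(M)$ have its spectrum in $\sqrt{-\Delta_y}\le2N$. Then for every interval $I$,
\begin{equation}\label{semi}
\|De^{it\Delta_y}h\|_{L^q(I;L^\infty(M))}\lesssim N^{d+k/2-2/q}(1+N|I|)^{1/q}\|h\|_{L^2}.
\end{equation}
Indeed, \eqref{bern} reduces this to $D=1$. For $|I|\le\alpha/N$ it follows from $TT^*$ and Young's inequality, since the right side of \eqref{disp} has $L^{q/2}_t$ norm $O(N^{k-4/q})$. Longer intervals are handled by subdivision.

From now on $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $\operatorname{supp}\chi\subset[-2,2]$.

\begin{prop}\label{linear}
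Let $n\ge1$, $\frac{2(n+2)}n\le p<\infty$ and $s=\frac{n+k}2-\frac{n+2}p$. Then
$$\|e^{it\Delta}f\|_{L^p_{t,x}(\R\times\R^n;L^\infty(M))}\lesssim\|f\|_{H^s(\R^n\times M)}.$$
\end{prop}

When $p=\frac{2(n+2)}n$ we have $s=k/2$, so the estimate makes up for the failure of the embedding $H^{k/2}(M)\subset L^\infty(M)$. Splitting the $TT^*$ kernel into short and long times, as we do below, is also the starting point on $\R^n\times\T^k$ \cite{HP,Ba}. For a general metric we have no pointwise gain on the long time part, and we use an average instead.

\begin{proof}
Let $S_N=\chi(-N^{-2}\Delta_x)\chi(-N^{-2}\Delta_y)$. Since $s>0$, the symbol of $\sum_NN^{-2s}S_N$ is comparable to that of $(1-\Delta)^{-s}$. By duality it suffices to prove, for $G\in C_0^\infty$, that
\begin{equation}\label{ttstar}
\sum_NN^{-2s}\iint\big|\langle e^{i(t-\tau)\Delta}S_NG(\tau),G(t)\rangle\big|\,dt\,d\tau\lesssim\|\Theta\|_{L^{p'}(\R)}^2,
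\end{equation}
where $g(t,x)=\|G(t,x,\cdot)\|_{L^1_y}$ and $\Theta(t)=\|g(t,\cdot)\|_{L^{p'}_x}$.

\emph{Step 1: fixed times.} When $\Theta(t)\neq0$, define a probability measure on $M$ by
$$d\mu_t(y)=\Theta(t)^{-p'}\Big(\int|G(t,x,y)|\,g(t,x)^{p'-1}dx\Big)dy.$$
Otherwise let $\mu_t$ be the normalized volume. Put
$$\kappa_N(t,\tau)=N^{-k}\iint|E_N(t-\tau,y,y')|\,d\mu_t(y)\,d\mu_\tau(y').$$
This function is symmetric in $(t,\tau)$, and it is bounded uniformly in $N$.

Fix $t,\tau$ with $\Theta(t)\Theta(\tau)\ne0$. For $0\le\operatorname{Re}z\le1$, let
$$G_z=\frac Gg\Big(\frac g\Theta\Big)^{p'(1+z)/2},\qquad\Phi(z)=\langle e^{i(t-\tau)\Delta}S_NG_z(\tau),G_{\bar z}(t)\rangle,$$
with $G_z=0$ where $g=0$. The function $\Phi$ is bounded and holomorphic.

If $\operatorname{Re}z=0$, then $G_z(t)$ and $G_z(\tau)$ have norm one in $L^2_xL^1_y$. The $L^1\to L^2$ case of \eqref{bern}, used on both sides, gives $|\Phi(z)|\lesssim N^k$.

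If $\operatorname{Re}z=1$, then $(\int|G_z(t)|\,dx)\,dy=d\mu_t$. The Euclidean dispersive estimate gives
$$|\Phi(z)|\lesssim N^{n+k}(1+N^2|t-\tau|)^{-n/2}\kappa_N(t,\tau).$$

Apply the three lines theorem at $\vartheta=1-2/p$, where $G_\vartheta=G/\Theta$. Since $k+n\vartheta-2s=4/p$ and $n\vartheta/2\ge2/p$, we find
\begin{equation}\label{fixed}
N^{-2s}\big|\langle e^{i(t-\tau)\Delta}S_NG(\tau),G(t)\rangle\big|\lesssim
\frac{N^{4/p}\kappa_N(t,\tau)^\vartheta}{(1+N^2|t-\tau|)^{2/p}}\,\Theta(t)\Theta(\tau).
\end{equation}

\emph{Step 2: short times.} If $|t-\tau|\le\alpha/N$, then $\kappa_N\lesssim(1+N^2|t-\tau|)^{-k/2}$ by \eqref{disp}. We have
$$\sum_NN^{4/p}(1+N^2|t-\tau|)^{-2/p-k\vartheta/2}\lesssim|t-\tau|^{-2/p}.$$
The Hardy--Littlewood--Sobolev inequality therefore bounds this part of \eqref{ttstar}.

\emph{Step 3: long times.} By \eqref{fixed}, it remains to show that the operator with kernel
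$$H_N(t,\tau)=|t-\tau|^{-2/p}\kappa_N(t,\tau)^\vartheta\,{\bf1}_{|t-\tau|>\alpha/N}$$
maps $L^{p'}(\R)$ to $L^p(\R)$ with norm $O(N^{-\eta})$ for some $\eta>0$. We use Young's inequality for kernels of weak type \cite[Theorem 6.36]{Fo}. It says that this norm is controlled by the suprema of the $L^{p/2,\infty}$ norms of $H_N$ in each variable. By symmetry we only have to consider $H_N(t,\cdot)$.

For fixed $y$, the function $E_N(t,y,\cdot)$ is a free solution on $M$ with $L^2$ norm $O(N^{k/2})$. Let $J$ be an interval with $|J|\ge\alpha/N$. Then \eqref{semi} with $q=5$ and H\"older's inequality give
\begin{equation}\label{avg}
\int_J\kappa_N(t,\tau)\,d\tau\le N^{-k}\sup_y\int_J\|E_N(t-\tau,y,\cdot)\|_{L^\infty}d\tau\lesssim N^{-1/5}|J|.
\end{equation}

Let $\lambda>0$ and $R=\lambda^{-p/2}$. If $H_N(t,\tau)>\lambda$, then $\kappa_N^\vartheta>(|t-\tau|/R)^{2/p}$, and hence $\alpha/N<|t-\tau|\lesssim R$. For any $\varepsilon\in(0,1]$, either $|t-\tau|\le\varepsilon R$ or $\kappa_N>\varepsilon^{2/(p\vartheta)}$. By \eqref{avg} and Chebyshev's inequality,
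$$|\{\tau:H_N(t,\tau)>\lambda\}|\lesssim\big(\varepsilon+\varepsilon^{-2/(p\vartheta)}N^{-1/5}\big)\lambda^{-p/2}.$$
Taking for $\varepsilon$ a small negative power of $N$, we get $\|H_N(t,\cdot)\|_{L^{p/2,\infty}}\lesssim N^{-\eta}$. Summing over $N$ proves \eqref{ttstar}.
\end{proof}

The second estimate is bilinear. Related gains for low Euclidean frequencies are known on tori \cite{HP,Ba}, and short time bilinear estimates on closed manifolds were proved by Hani \cite{Ha}.

\begin{prop}\label{bilinear}
Let $n\ge2$ and $0<\delta<\frac12$. Let $f_j=\Pi_{K_j,N_j}f_j$ for $j=1,2$, with $K_1\ge K_2$. Let $D_j$ be differential operators on $M$ of order at most $d_j$. Set
$$N=\min(N_1,N_2),\qquad B=N_1^{d_1}N_2^{d_2}N^{k/2},\qquad\Gamma=\frac{K_2}{K_1}\min\Big(1,\frac{K_1}N\Big).$$
Then
\begin{equation}\label{bil}
\|D_1e^{it\Delta}f_1\cdot D_2e^{it\Delta}f_2\|_{L^2(\R\times\R^n\times M)}\lesssim BK_2^\sigma\,\Gamma^\delta\|f_1\|_{L^2}\|f_2\|_{L^2}.
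\end{equation}
\end{prop}

\begin{proof}
Put $B'=B\min(1,K_1/N)^\delta$, and let $I$ be an interval of length $K_1^{-2}$. We first show that if $h_j\in L^2(M)$ has its spectrum in $\sqrt{-\Delta_y}\le2N_j$, then
\begin{equation}\label{bilM}
\|D_1e^{it\Delta_y}h_1\cdot D_2e^{it\Delta_y}h_2\|_{L^2(I\times M)}\lesssim|I|^{1/2}B'\|h_1\|_{L^2}\|h_2\|_{L^2}.
\end{equation}
If $N\le K_1$, this follows from \eqref{bern}. Suppose that $N>K_1$.

For $k\ge2$, put the factor of higher frequency in $L^\infty_tL^2_y$ and the other in $L^2_tL^\infty_y$. Use H\"older's inequality in time and \eqref{semi} with $q=1/\delta$. Then \eqref{bilM} follows from
$$|I|^{-\delta}N^{-2\delta}(1+N|I|)^\delta=\Big(\frac{K_1^2}{N^2}+\frac1N\Big)^\delta\lesssim\Big(\frac{K_1}N\Big)^\delta .$$

For $k=1$, $M$ is a circle. Apply Bourgain's embedding $X^{0,3/8}\subset L^4_{t,y}$ \cite{B1} to a free solution cut off smoothly around $I$. It gives $\|e^{it\Delta_y}h\|_{L^4(I\times M)}\lesssim|I|^{1/8}\|h\|_{L^2}$. Since $\partial_y$ commutes with the flow and $|I|^{1/4}=|I|^{1/2}N^{1/2}(K_1/N)^{1/2}$, we obtain \eqref{bilM} again.

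Next we separate the two evolutions. For fixed $x$, consider the $L^2(M)$-valued function
$$Y(\tau,t)=\prod_{j=1}^2D_je^{it\Delta_y}\big[(e^{i\tau\Delta_x}f_j)(x,\cdot)\big].$$
The product in \eqref{bil} is $Y(t,t)$. For $t\in I$, the one-dimensional Sobolev inequality gives
$$\|Y(t,t)\|_{L^2_y}^2\lesssim|I|^{-1}\int_I\big(\|Y(\tau,t)\|_{L^2_y}^2+|I|^2\|\partial_\tau Y(\tau,t)\|_{L^2_y}^2\big)d\tau.$$
Integrate over $t\in I$ and apply \eqref{bilM} for each $(\tau,x)$. Then sum over a partition of $\R$ into such intervals and integrate in $x$. The square of the left side of \eqref{bil} is thus bounded by a constant times a sum of three terms
\begin{equation}\label{frozen}
(B')^2\iint\|e^{i\tau\Delta_x}\tilde f_1\|_{L^2_y}^2\|e^{i\tau\Delta_x}\tilde f_2\|_{L^2_y}^2\,dx\,d\tau,\qquad\tilde f_j\in\{f_j,\,K_1^{-2}\Delta_xf_j\}.
\end{equation}
Here $\|\tilde f_j\|_{L^2}\le4\|f_j\|_{L^2}$.

Expand both $\tilde f_j$ in an orthonormal basis of $L^2(M)$. To each pair of coefficients $\phi_1,\phi_2$ apply Bourgain's Euclidean bilinear estimate (\cite{B3}; see \cite{KV} for all $n\ge2$),
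$$\|e^{i\tau\Delta_x}\phi_1\,e^{i\tau\Delta_x}\phi_2\|_{L^2(\R\times\R^n)}^2\lesssim K_2^{n-1}K_1^{-1}\|\phi_1\|_{L^2}^2\|\phi_2\|_{L^2}^2 .$$
This bounds \eqref{frozen} by a constant times $(B')^2K_2^{2\sigma}(K_2/K_1)\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2$, which proves \eqref{bil}.
\end{proof}

\section{Proof of Theorem \ref{cubic}}\label{sec3}

By time reversal we may work on $[0,\infty)$. Let $V$ be the space of right continuous $L^2$-valued functions on this half line with $\|u\|_V<\infty$. For $q=2,4$, let $U^q$ be the atomic space whose atoms are
$$\sum_j{\bf1}_{[t_j,t_{j+1})}(t)\,e^{it\Delta}\phi_j,\qquad\sum_j\|\phi_j\|_{L^2}^q\le1.$$
We use these spaces in the way that is now standard for critical problems \cite{HHK,HTT}. The only result about them that we need is \cite[Proposition 2.5]{HHK}: for $A\ge1$, every $u\in V$ splits as
\begin{equation}\label{split}
u=u'+u'',\qquad\|u'\|_{U^2}\lesssim A\|u\|_V,\qquad\|u''\|_{U^4}\lesssim e^{-A}\|u\|_V.
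\end{equation}

\begin{lem}\label{bilV}
With the notation of Proposition~\ref{bilinear}, if $u_j=\Pi_{K_j,N_j}u_j\in V$, then
$$\|D_1u_1\cdot D_2u_2\|_{L^2_{t,x,y}}\lesssim BK_2^\sigma\,\Gamma^\delta\|u_1\|_V\|u_2\|_V.$$
\end{lem}

\begin{proof}
Fix $\delta<\delta'<\frac12$. Squaring \eqref{bil} and summing over the steps of two atoms, we get the bound on $U^2\times U^2$ with constant $BK_2^\sigma\Gamma^{\delta'}$.

Let $q=\frac{2n}{n-1}$. By \eqref{tv}, $U^4\subset L^4_tL^q_xL^2_y$. The inequalities of H\"older and Bernstein give
$$\|D_1u_1\cdot D_2u_2\|_{L^2}\lesssim B\|u_1\|_{L^4_tL^q_xL^2_y}\|u_2\|_{L^4_tL^{2n}_xL^2_y}\lesssim BK_2^\sigma\|u_1\|_{U^4}\|u_2\|_{U^4}.$$
Now use \eqref{split}, with $\Pi_{K_j,N_j}$ applied to both pieces, and the inclusion $U^2\subset U^4$. We obtain the constant $BK_2^\sigma(A^2\Gamma^{\delta'}+Ae^{-A})$. It remains to take $A=1+\log(1/\Gamma)$.
\end{proof}

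For four pairs $(K_j,N_j)$, $0\le j\le3$, let $K^{(1)}\ge\dots\ge K^{(4)}$ and $N^{(1)}\ge\dots\ge N^{(4)}$ be the two decreasing rearrangements, and write $K=K^{(1)}$.

\begin{lem}\label{quad}
Let $u_j=\Pi_{K_j,N_j}u_j\in V$, $0<\delta<\frac12$ and $A\ge0$. The integral of $u_0u_1u_2u_3$ over $[0,\infty)\times\R^n\times M$, with any of the factors conjugated, vanishes unless $K^{(2)}\sim K$. Its modulus is $\lesssim Q\prod_j\|u_j\|_V$, where
$$Q=\Big(\frac{N^{(2)}}{N^{(1)}}\Big)^A\prod_{i=3}^4(K^{(i)})^\sigma(N^{(i)})^{k/2}\Big(\frac{K^{(i)}}K\Big)^\delta\min\Big(1,\frac K{N^{(i)}}\Big)^\delta.$$
\end{lem}

\begin{proof}
The first assertion follows from the Fourier supports in $x$.

For the second, take an integer $l\ge A/2$. Write the factor with $y$-frequency $N^{(1)}$ as $(N^{(1)})^{-2l}(1-\Delta_y)^l\tilde u$. The $V$ norm of $\tilde u$ is at most that of the factor. Integrate by parts, and use a partition of unity on $M$ and the Leibniz rule. We obtain $(N^{(1)})^{-2l}$ times a finite sum of integrals, in which the other three factors carry differential operators of total order at most $2l$.

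There are three ways to divide four factors into two pairs. Breaking ties once and for all, one of them puts the two largest $K_j$ together, and one puts the two largest $N_j$ together. We may therefore choose a division that does neither. In each pair the larger $x$-frequency is then comparable to $K$. The smaller $x$-frequencies of the two pairs are $K^{(3)},K^{(4)}$, and the smaller $y$-frequencies are $N^{(3)},N^{(4)}$, in some order. Apply the Cauchy--Schwarz inequality and Lemma~\ref{bilV}, in which the derivatives cost at most $(N^{(2)})^{2l}$.
\end{proof}

\begin{prop}\label{tri}
Let $m$ be a moderate weight satisfying \eqref{cond}. Then $X_m\subset L^4_{t,x,y}$, and
$$\mathcal I(u_1,u_2,u_3)(t)=\int_0^te^{i(t-\tau)\Delta}(u_1\bar u_2u_3)(\tau)\,d\tau$$
satisfies $\|\mathcal I(u_1,u_2,u_3)\|_{X_m}\lesssim\prod_{j=1}^3\|u_j\|_{X_m}$.
\end{prop}

\begin{proof}
Fix $\gamma<\delta<\frac12$, and put $b(K,N)=\min(1,K/N)^\delta/m(K,N)$. By \eqref{cond} and \eqref{mod}, we have $m(K,N)\gtrsim\min(1,K/N)^\gamma$. Using \eqref{cond} for $N\le K$ and this lower bound for $N>K$, we get
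\begin{equation}\label{b}
\sup_K\sum_Nb(K,N)^2<\infty.
\end{equation}
Let $c_j(K,N)=w(K,N)\|\Pi_{K,N}u_j\|_V$. Lemma~\ref{bilV} and the same lower bound give
$$\|\Pi_{K,N}u_j\|_{L^4}^2\lesssim N^{\gamma-k/2}c_j(K,N)^2.$$
We sum in $N$ by Cauchy--Schwarz, and in $K$ by the Littlewood--Paley inequality on $\R^n$. This proves $X_m\subset L^4$. By density, we may now assume that each $u_j$ has finitely many nonzero blocks $\Pi_{K,N}u_j$.

Dualizing the $\ell^2$ sum in the definition of $\|\cdot\|_V$ produces a $U^2$ atom, whose $V$ norm is $O(1)$. Hence $\|\Pi_{K,N}\mathcal I\|_V$ is controlled by the supremum of $|\int u_1\bar u_2u_3\bar v|$ over $v=\Pi_{K,N}v$ with $\|v\|_V\le1$. Write $w_j=w(K_j,N_j)$. By Lemma~\ref{quad}, it suffices to show that for every nonnegative $c_0\in\ell^2$,
\begin{equation}\label{sum}
\sum_{K^{(2)}\sim K}\frac{Qw_0}{w_1w_2w_3}\prod_{j=0}^3c_j(K_j,N_j)\lesssim\prod_{j=0}^3\|c_j\|_{\ell^2}.
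\end{equation}
By symmetry we may restrict the sum to $N_1\ge N_2\ge N_3$. Set $\mu=\min(N_0/N_1,N_1/N_0)$ and $\eta=k-\delta-\gamma>0$. We claim that, for $A$ large,
\begin{equation}\label{coef}
\frac{Qw_0}{w_1w_2w_3}\lesssim\mu^\eta\,b(K,N_2)\,b(K,N_3)\prod_{j=0}^3\Big(\frac{K_j}K\Big)^{\delta-\gamma}.
\end{equation}

The powers with exponent $\sigma$ contribute $K_0^{2\sigma}(K^{(1)}K^{(2)})^{-\sigma}\lesssim1$. The factors $(K^{(i)}/K)^\delta$ contribute at most a constant times $\prod_j(K_j/K)^\delta$. By \eqref{mod}, replacing $m(K_j,N_j)$ by $m(K,N_j)$ costs at most a constant times $(K/K_j)^\gamma$. So \eqref{coef} reduces to
\begin{multline*}
\Big(\frac{N^{(2)}}{N^{(1)}}\Big)^A\cdot\frac{N_0^k}{(N^{(1)}N^{(2)})^{k/2}}\cdot\frac{m(K,N_0)}{m(K,N_1)}\cdot\prod_{i=3}^4\min\Big(1,\frac K{N^{(i)}}\Big)^\delta\\
\lesssim\mu^\eta\prod_{j=2}^3\min\Big(1,\frac K{N_j}\Big)^\delta .
\end{multline*}

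If $N_0\ge N_2$, the two products coincide, and the first three factors are $O(\mu^{A-k/2-C_0})$. This suffices when $A$ is large.

If $N_0<N_2$, then $N^{(1)}=N_1$, $N^{(2)}=N_2$ and $\mu=N_0/N_1$. For $A\ge k/2$, the first two factors together are at most $\mu^k$. The third is $O(\mu^{-\gamma})$. Finally, $\min(1,K/N_0)\le\mu^{-1}\min(1,K/N_2)$. This proves \eqref{coef}.

Now let $\tilde c_j(K,N)=\sum_{L\le K}(L/K)^{\delta-\gamma}c_j(L,N)$, so that $\|\tilde c_j\|_{\ell^2}\lesssim\|c_j\|_{\ell^2}$. By \eqref{coef}, the sum in \eqref{sum} is controlled by
$$\sum_K\sum_{N_0,\dots,N_3}\mu^\eta\,b(K,N_2)\,b(K,N_3)\prod_{j=0}^3\tilde c_j(K,N_j)\lesssim\sum_K\prod_{j=0}^3\|\tilde c_j(K,\cdot)\|_{\ell^2}.$$
Here we used Schur's test in $(N_0,N_1)$, and Cauchy--Schwarz with \eqref{b} in $N_2$ and $N_3$. H\"older's inequality in $K$ and the inclusion $\ell^2\subset\ell^4$ give \eqref{sum}.
\end{proof}

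\begin{proof}[\bf Proof of Theorem \ref{cubic}(i)]
The equation reads $u\pm i\,\mathcal I(u,u,u)=e^{it\Delta}f$, and $\|e^{it\Delta}f\|_{X_m}=\|f\|_{\HH_m}$. By Proposition~\ref{tri}, the left side is a bounded real polynomial map on $X_m$, whose derivative at $0$ is the identity. The analytic inverse function theorem gives, for small $f$, a solution that is analytic in $f$ and unique in a fixed small ball.

Let $u\in X_m$ be any solution with this datum, and let $\nu(T)$ be its norm on $[0,T]$. The $2$-variation of a continuous path of finite $2$-variation depends continuously on the interval \cite[Proposition 5.8]{FV}. By dominated convergence, $\nu$ is continuous, and $\nu(0)=\|f\|_{\HH_m}$. Extend $u$ beyond $T$ as a free solution and apply Proposition~\ref{tri}. We get $\nu(T)\le\|f\|_{\HH_m}+C\nu(T)^3$. Therefore $\nu\le2\|f\|_{\HH_m}$, which proves uniqueness in $X_m$.

Each path $e^{-it\Delta}\Pi_{K,N}u(t)$ has finite $2$-variation, so it converges in $L^2$ as $t\to\infty$. By dominated convergence in $(K,N)$, $e^{-it\Delta}u(t)$ converges in $\HH_m$.
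\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cubic}(ii)]
We test the third derivative of the flow, following Bourgain \cite{B2}. Suppose that the $C^3$ map exists. For $f\in H^\infty$ and small real $\lambda$, the solution with datum $\lambda f$ exists on $[0,T]$, and its cubic Taylor coefficient in $\lambda$ is the first Picard iterate. Hence
$$\mathcal T(f)=\int_0^Te^{-it\Delta}\big(|e^{it\Delta}f|^2e^{it\Delta}f\big)dt$$
satisfies $\|\mathcal T(f)\|_{\HH_m}\lesssim\|f\|_{\HH_m}^3$ for $f\in H^\infty$.

Take $f_1,f_2\in H^\infty$ with $\|f_1\|_{\HH_m}\lesssim1$, $f_2=\Pi_{K,K}f_2$ and $\|f_2\|_{L^2}\sim1$. Put $u_j=e^{it\Delta}f_j$ and $W=w(K,K)$. Then
$$\frac W{2\pi}\int_0^{2\pi}e^{-i\phi}\big\langle\mathcal T(f_1+e^{i\phi}W^{-1}f_2),f_2\big\rangle\,d\phi=\int_0^T\!\!\int\big(2|u_1u_2|^2+W^{-2}|u_2|^4\big).$$
The left side is bounded, because $W|\langle G,f_2\rangle|\lesssim\|G\|_{\HH_m}$. Thus
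\begin{equation}\label{nec}
\|u_1u_2\|_{L^2([0,T]\times\R^n\times M)}\lesssim1 .
\end{equation}

Let $(\varphi_j)$ be a real orthonormal basis of $L^2(M)$ with $-\Delta_y\varphi_j=\lambda_j\varphi_j$. Fix $y_0\in M$, and let $\Lambda_N=\{j:N\le\sqrt{1+\lambda_j}<2N\}$. By the local Weyl law \cite{Ho}, there is $N_*$ such that $\sum_{\Lambda_N}\varphi_j(y_0)^2\sim N^k$ for $N\geq N_*$. This also holds for $N=1$, thanks to the constant eigenfunction. For $N\in\mathcal N=\{1\}\cup\{N\ge N_*\}$, define
$$e_N=\Big(\sum_{\Lambda_N}\varphi_j(y_0)^2\Big)^{-1}\sum_{\Lambda_N}\varphi_j(y_0)\varphi_j .$$
Then $e_N(y_0)=1$ and $\|e_N\|_{L^2}\sim N^{-k/2}$. By \eqref{bern}, the gradient of $e^{it\Delta_y}e_N$ is $O(N)$ and its time derivative is $O(N^2)$. So there is $c>0$ such that, for all $N\le K$ in $\mathcal N$, we have $\operatorname{Re}e^{it\Delta_y}e_N\ge\frac12$ on
$$\mathcal B_K=\{0\le t\le cK^{-2},\ |x|\le c/K,\ \operatorname{dist}(y,y_0)\le c/K\}.$$
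Choose a Schwartz function $\psi$ on $\R^n$ with $\psi(0)=1$ and $\hat\psi$ supported in $1\le|\xi|\le\frac32$. After decreasing $c$, we also have $|e^{it\Delta_x}[\psi(K\cdot)]|\ge\frac12$ on $\mathcal B_K$.

For $K\ge N_*$, put $A_K^2=\sum_{N\in\mathcal N,\,N\le K}m(K,N)^{-2}$. By \eqref{mod}, the finitely many omitted values of $N$ contribute $O(m(K,1)^{-2})$. Since \eqref{cond} fails, $A_K$ is therefore unbounded as $K\to\infty$. Take
$$f_1=\frac{K\psi(Kx)}{A_K}\sum_{N\in\mathcal N,\,N\le K}\frac{e_N(y)}{m(K,N)^2},\qquad f_2=K^{\frac{n+k}2}\psi(Kx)e_K(y).$$
Then $\|f_1\|_{\HH_m}\sim1$ and $\|f_2\|_{L^2}\sim1$. On $\mathcal B_K$ we have $|u_1|\gtrsim KA_K$ and $|u_2|\gtrsim K^{(n+k)/2}$, while $|\mathcal B_K|\sim K^{-n-k-2}$. For large $K$, the left side of \eqref{nec} is thus $\gtrsim A_K$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{power}}\label{sec4}

Proposition~\ref{linear} allows us to measure the potential $|u|^a$ in $L^\infty_y$. Control of this kind is known to simplify critical problems; see for example \cite{BSS}. What remains is a chain rule of Moser type. Related vector-valued rules appear in \cite{L}. We prove the version we need, since it involves $L^\infty_y$.

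Let $F(z)=|z|^az$. On $\R^d$, put $P_{\le K}=\chi(-K^{-2}\Delta_{\R^d})$, $P_1=P_{\le1}$, and $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$. Let $\Omega$ be either $M$ or a point. For functions on $\R^d\times\Omega$, set
$$\|u\|_{B^\rho_q}^2=\sum_KK^{2\rho}\|P_Ku\|_{L^q(\R^d;L^2(\Omega))}^2.$$

\begin{lem}\label{chain}
Let $\rho>0$, with $\rho<1+a$ unless $a$ is an even integer. Let $1\le q_0,q_1<\infty$ and $1<q_2\le\infty$ satisfy $\frac1{q_0}=\frac1{q_1}+\frac a{q_2}$. Then
$$\|F(u)\|_{B^\rho_{q_0}}\lesssim\|u\|_{L^{q_2}(\R^d;L^\infty(\Omega))}^a\|u\|_{B^\rho_{q_1}}.$$
\end{lem}

\begin{proof}
Choose a non-integer $\nu>\max(1,\rho)$ such that $F\in C^\nu_{\rm loc}$, and let $l=\lceil\nu\rceil$. By Schur's test it suffices to prove
\begin{equation}\label{PKF}
\|P_KF(u)\|_{L^{q_0}L^2}\lesssim\|u\|_{L^{q_2}L^\infty}^a\sum_L\min\big(1,(L/K)^\nu\big)\|P_Lu\|_{L^{q_1}L^2}.
\end{equation}
For $K=1$ this is H\"older's inequality. Let $K\ge2$ and $v=P_{\le K}u$. Since $|F(u)-F(v)|\lesssim(|u|+|v|)^a|u-v|$, the contribution of $F(u)-F(v)$ is bounded by the terms $L>K$ in \eqref{PKF}.

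Let $\mathrm d_hg=g(\cdot+h)-g$. On the support of the symbol of $P_K$ we have $\sum_j|e^{i\xi_j/K}-1|^{2l}\gtrsim1$. Hence $P_K=\sum_{j=1}^dT_j\mathrm d_{h_j}^l$, where $h_j$ is the $j$th coordinate vector divided by $K$, and $T_j$ is convolution with a kernel bounded in $L^1$ uniformly in $K$. It remains to estimate $\mathrm d_h^lF(v)$ for $|h|=1/K$.

Let $U(x)$ be the Hardy--Littlewood maximal function of $\|u(x,\cdot)\|_{L^\infty(\Omega)}$, and put
$$\beta_L=L^d(1+L|\cdot|)^{-d-1}*|P_Lu|,\qquad\beta=\sum_{L\le K}(L/K)^\nu\beta_L.$$
Fix a point of $\R^d\times\Omega$, and omit the second variable. For $L\le K$, $|z|\le l/K$ and $j\le l$, the decay of the Littlewood--Paley kernels gives
\begin{equation}\label{ker}
|\nabla^jP_Lu(x+z)|\lesssim L^j\beta_L(x),\qquad\beta_L(x)+|v(x+z)|\lesssim U(x).
\end{equation}
We claim that
\begin{equation}\label{point}
|\mathrm d_h^lF(v)(x)|\lesssim U(x)^a\beta(x).
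\end{equation}
By H\"older's inequality and the maximal theorem, this implies \eqref{PKF}.

To prove \eqref{point} we may assume $\beta(x)>0$. Set $\omega=(\beta(x)/U(x))^{1/\nu}\lesssim1$ and
$$\psi(\tau)=U(x)^{-1}v(x+\tau h/\omega),\qquad0\le\tau\le l\omega.$$
Write $\psi=\sum_{L\le K}\psi_L$ according to $v=\sum_{L\le K}P_Lu$, and let $\lambda=L/(K\omega)$. By \eqref{ker} and the definition of $\beta$,
$$|\psi|\lesssim1,\qquad|\psi_L^{(j)}|\lesssim\lambda^j\min(1,\lambda^{-\nu})\quad(j\le l).$$
Summing over $L$ shows that the derivatives of $\psi$ of order at most $l-1$ are $O(1)$. It also gives
$$|\psi^{(l-1)}(\tau)-\psi^{(l-1)}(\tau')|\lesssim\sum_L\lambda^{l-1-\nu}\min(1,\lambda|\tau-\tau'|)\lesssim|\tau-\tau'|^{\nu-l+1}.$$
So $\psi$, and therefore $F\circ\psi$, is bounded in $C^\nu([0,l\omega])$ by a uniform constant. By the homogeneity of $F$,
$$|\mathrm d_h^lF(v)(x)|=U(x)^{1+a}|\mathrm d_\omega^l(F\circ\psi)(0)|\lesssim U(x)^{1+a}\omega^\nu,$$
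which is \eqref{point}.
\end{proof}

Take $\Omega$ to be a point, $d=k$, $q_0=q_1=2$ and $q_2=\infty$. Using local charts and a partition of unity, we get
\begin{equation}\label{chainM}
\|F(h)\|_{H^\rho(M)}\lesssim\|h\|_{L^\infty(M)}^a\|h\|_{H^\rho(M)}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{power}]
Now let $d=n$ and $\Omega=M$, and put
$$\|u\|_{Z^\rho_q}=\|u\|_{L^q_xH^\rho_y}+\|u\|_{B^\rho_q}.$$
Note that $Z_2^\rho=H^\rho(\R^n\times M)$, that $r'<2<r\le p$, and that $\frac1{r'}=\frac1r+\frac ap$.

Let $i\partial_tu+\Delta u=G$ and $u(0)=f$. Apply \eqref{tv} to $(1-\Delta_y)^{\rho/2}u$ and to each $P_Ku$, and use Minkowski's inequality. This gives
\begin{equation}\label{lin1}
\|u\|_{L^\infty_tH^\rho}+\|u\|_{L^r_tZ^\rho_r}\lesssim\|f\|_{H^\rho}+\|G\|_{L^{r'}_tZ^\rho_{r'}}.
\end{equation}
In particular, $G\mapsto\int e^{-i\tau\Delta}G(\tau)\,d\tau$ is bounded from $L^{r'}_tZ^s_{r'}$ to $H^s$. Compose this map with Proposition~\ref{linear}. Since $r'<p$, the Christ--Kiselev lemma \cite{CK} allows us to restrict the integral to $[0,t]$, and we get
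\begin{equation}\label{lin2}
\|u\|_{L^p_{t,x}L^\infty_y}\lesssim\|f\|_{H^s}+\|G\|_{L^{r'}_tZ^s_{r'}}.
\end{equation}
For $\rho$ as in Lemma~\ref{chain}, that lemma, \eqref{chainM} and H\"older's inequality give
\begin{equation}\label{non1}
\|F(u)\|_{L^{r'}_tZ^\rho_{r'}}\lesssim\|u\|_{L^p_{t,x}L^\infty_y}^a\|u\|_{L^r_tZ^\rho_r}.
\end{equation}
Directly from H\"older's inequality, we also have
\begin{equation}\label{non2}
\|F(u)-F(v)\|_{L^{r'}_{t,x}L^2_y}\lesssim\big(\|u\|_{L^p_{t,x}L^\infty_y}+\|v\|_{L^p_{t,x}L^\infty_y}\big)^a\|u-v\|_{L^r_{t,x}L^2_y}.
\end{equation}

As in \cite{CW,Ta,L}, we contract in a weaker norm. The set
$$\mathcal Y_R=\{u:\|u\|_{L^r_tZ^s_r}+\|u\|_{L^p_{t,x}L^\infty_y}\le R\}$$
is complete for the metric of $L^r_{t,x}L^2_y$, by Fatou's lemma. Take $R=C\varepsilon_0$, with $C$ large and then $\varepsilon_0$ small. By \eqref{lin1}--\eqref{non1}, the map
$$u\mapsto e^{it\Delta}f\mp i\int_0^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau$$
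preserves $\mathcal Y_R$. By \eqref{tv} and \eqref{non2}, it is a contraction.

The fixed point satisfies $F(u)\in L^{r'}_tZ^s_{r'}$. Apply \eqref{lin1} on short intervals and on the tails of $\R$. This shows that $u\in C(\R;H^s)$ and that $e^{-it\Delta}u(t)$ converges in $H^s$ as $t\to\pm\infty$. Uniqueness in the stated class follows from \eqref{tv} and \eqref{non2}, applied on intervals where both $L^p_{t,x}L^\infty_y$ norms are small.

It remains to prove continuous dependence, which we do by a frequency envelope argument. Write $u_f$ for the solution with datum $f$. By \eqref{tv} and \eqref{non2},
\begin{equation}\label{lip}
\|u_f-u_g\|_{L^\infty_tL^2}\lesssim\|f-g\|_{L^2}.
\end{equation}
Fix $\rho>s$ as in Lemma~\ref{chain}, and suppose that also $f\in H^\rho$. For $C$ large and $\varepsilon_0$ small, the closed subset of $\mathcal Y_R$ on which $\|u\|_{L^r_tZ^\rho_r}\le C\|f\|_{H^\rho}$ is invariant, by \eqref{lin1} and \eqref{non1}. Hence $\|u_f\|_{L^\infty_tH^\rho}\lesssim\|f\|_{H^\rho}$.

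Now let $f$ be any small element of $H^s$, and let $\Sigma_L={\bf1}_{[1,L]}(\sqrt{1-\Delta})$. Comparing $u_f$ with $u_{\Sigma_Lf}$, we find
$$L^s\|(1-\Sigma_L)u_f\|_{L^\infty_tL^2}\lesssim E_L(f):=L^s\|(1-\Sigma_L)f\|_{L^2}+L^{s-\rho}\|\Sigma_Lf\|_{H^\rho}.$$
The $E_L$ are seminorms, and $\sum_LE_L(f)^2\lesssim\|f\|_{H^s}^2$. So if $f_j\to f$ in $H^s$, then
$$\|(1-\Sigma_{L_0})u_{f_j}\|_{L^\infty_tH^s}^2\lesssim\sum_{L\ge L_0}E_L(f_j)^2\longrightarrow0\qquad(L_0\to\infty),$$
uniformly in $j$, and the same holds for $u_f$. Together with \eqref{lip}, this gives $u_{f_j}\to u_f$ in $L^\infty_tH^s$.
\end{proof}

\end{document}
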